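\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{assumption}[proposition]{Assumption}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\title[Enhanced dissipation and Taylor dispersion by local averages]
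{Enhanced dissipation and Taylor dispersion:\\ a short proof by local averages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35, 35B40, 76R50}
\keywords{Passive scalar, shear flow, enhanced dissipation, Taylor dispersion,
Poincar\'e inequality.}

\begin{document}

\begin{abstract}
We give a short proof of the decay estimates of Coti Zelati and Gallay for a
passive scalar in a parallel shear flow, in a cylinder of any dimension. One
computation covers both enhanced dissipation and Taylor dispersion: the cross
section is cut into cubes, and in each cube the $L^2$ energy is corrected by the
relative phase of two local averages of the solution. The tools are Poincar\'e's
inequality and Taylor's formula. No resolvent estimate, Gearhart--Pr\"uss theorem
or description of level sets is needed. The proof applies to every velocity
profile whose derivatives of orders $1,\dots,m$ have no common zero, a class
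that includes the profiles conjectured to be admissible by these authors.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A dye carried along a pipe is mixed by two mechanisms. The flow stretches it,
because neighboring streamlines have different speeds, and molecular diffusion
erases the transverse gradients produced by this stretching. The outcome depends
on how the streamwise wave number $k$ compares with the diffusivity $\nu$. Modes
with $|k|\gg\nu$ disappear long before the diffusive time $1/\nu$, an effect
known as \emph{enhanced dissipation}. Modes with $|k|\ll\nu$ behave as if the
diffusivity along the pipe were of order $1/\nu$. This is \emph{Taylor
dispersion} \cite{Ta,Ar}.

When the cross section is one-dimensional, the enhanced dissipation rate has been
derived by hypocoercivity \cite{BCZ,He}, by resolvent estimates \cite{Wei}, by
H\"ormander's method \cite{ABN}, by Malliavin calculus \cite{Vil}, and by
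Girsanov's theorem \cite{GLM}. Its sharpness is proved in \cite{CZD}. For Taylor
dispersion we refer to \cite{BCW}. Coti Zelati and Gallay \cite{CZG} treated the
two regimes together, and reached cross sections of any dimension for Morse
profiles. They bound the resolvent of the generator by showing that the level
sets of the profile have thin neighborhoods, and then apply the quantitative
Gearhart--Pr\"uss theorem of \cite{Wei}. Building on that approach, Arnaiz, Bony
and Michel \cite{ABM} recently obtained resolvent bounds and eigenvalue
asymptotics for a class of isolated, asymptotically homogeneous critical points.

The purpose of this note is to derive the three main theorems of \cite{CZG} from
a single elementary differential inequality. Let $\Omega\subset\RR^d$, $d\ge1$, be
a bounded connected open set with smooth boundary, and let
$v:\overline\Omega\to\RR$ be continuous. The concentration $f(x,y,t)$ of the dye
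in the cylinder $\RR\times\Omega$ solves
$\partial_tf+v(y)\partial_xf=\nu\Delta f$, with no flux through the wall. If we
write its Fourier transform in $x$ as $\e^{-\nu k^2t}g(y,t)$, we find
\begin{equation}\label{eq:g}
  \partial_tg+ikv(y)g\,=\,\nu\Delta g\ \text{ in }\Omega\,,\qquad
  \partial_ng\,=\,0\ \text{ on }\partial\Omega\,,\qquad g(0)\,=\,g_0\,.
\end{equation}
We denote by $\|\cdot\|$ the norm of $L^2(\Omega)$. Our first statement concerns
profiles of finite type.

\begin{theorem}\label{thm:1}
Let $m\ge1$ be an integer, and suppose that $v\in C^m(\overline\Omega)$ satisfies
\begin{equation}\label{eq:type}
  \sum_{1\le|\alpha|\le m}|\partial^\alpha v(y)|\,>\,0\qquad
  \text{for all }y\in\overline\Omega\,.
\end{equation}
There is a constant $c>0$, depending only on $\Omega$, $v$ and $m$, such that for
all $\nu>0$, $k\neq0$, $g_0\in L^2(\Omega)$ and $t\ge0$ the solution of
\eqref{eq:g} obeys
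\begin{equation}\label{eq:decay}
  \|g(t)\|\,\le\,2\,\e^{-c\lambda_{\nu,k}t}\,\|g_0\|\,,\qquad
  \lambda_{\nu,k}\,=\,
  \begin{cases}
  \nu^{\frac m{m+2}}|k|^{\frac2{m+2}}&\text{if }\nu\le|k|\,,\\[1mm]
  k^2/\nu&\text{if }|k|\le\nu\,.
  \end{cases}
\end{equation}
\end{theorem}

For $d=1$ this is \cite[Theorem~1.1]{CZG}. A Morse function satisfies
\eqref{eq:type} with $m=2$, and with $m=1$ if it has no critical point in
$\overline\Omega$, so \cite[Theorem~1.2]{CZG} is also a special case. Moreover,
critical points may be degenerate, may lie on the boundary, and need not be
isolated. In particular, Theorem~\ref{thm:1} contains the two extensions
conjectured in the introduction of \cite{CZG}: to Morse--Bott functions, and to
functions having at each critical point a nondegenerate differential of order at
most $m$.

For long waves no smoothness is required. The next statement is
\cite[Theorem~1.3]{CZG}.

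\begin{theorem}\label{thm:2}
Suppose that $v\in C^0(\overline\Omega)$ is not constant. There is a constant
$c>0$, depending only on $\Omega$ and $v$, such that \eqref{eq:decay} holds
whenever $0<|k|\le\nu$.
\end{theorem}

The idea of the proof is as follows. In a cube $Q$ of side $\ell$, take an average
$a_1$ of $g$ near the fastest streamline and an average $a_2$ near the slowest
one. If little energy is being dissipated in $Q$, Poincar\'e's inequality forces
$a_1\approx a_2$. The flow, however, rotates $a_1$ relative to $a_2$ at an angular
speed comparable to $\omega=|k|\osc_Qv$, where $\osc_Qv=\sup_Qv-\inf_Qv$. These
two facts are compatible only if $g$ is small in $Q$. Differentiating
$\im(a_1\overline{a_2})$ makes this quantitative, and gives the decay rate
$\min\{\mu,\omega^2/\mu\}$ with $\mu=\nu/\ell^2$. Enhanced dissipation corresponds
to small cubes, for which $\omega\gtrsim|k|\ell^m\approx\mu$. Taylor dispersion
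corresponds to taking $\Omega$ itself in place of $Q$.

Several ingredients have precedents. Correcting the $L^2$ norm by a bounded
quadratic form is the principle of $L^2$ hypocoercivity, due to H\'erau \cite{Her}
and to Dolbeault, Mouhot and Schmeiser \cite{DMS}. Wei \cite{Wei} bounds the
one-dimensional resolvent in terms of the deviation of $v$ from a constant on
short intervals. The closest relative of our Lemma~\ref{lem:cell} is the
one-dimensional bound of Dou, Salort and Smets \cite[Proposition~1]{DSS}. There
the rate is expressed through $\osc v$ and the pairing of $v$ with a mean-zero
test function, and the proof goes through the resolvent. Comparing norms of
polynomials on small cubes is a familiar device for Schr\"odinger operators, see
Fefferman \cite{Fe}. What we add is the two-point corrector, and the observation
that it can be summed over cubes.

Section~\ref{sec2} contains the differential inequality and the proofs of both
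theorems. Section~\ref{sec3} compares the argument with earlier ones. A standard
estimate near the boundary is proved in Appendix~\ref{sec:A}.

\section{Energy estimates}\label{sec2}

Complex conjugation changes $k$ into $-k$, so we assume that $k>0$. The operator
$\nu\Delta-ikv$ is a bounded perturbation of the Neumann Laplacian, and therefore
generates an analytic semigroup. Thus $t\mapsto g(t)\in L^2(\Omega)$ is continuous
for $t\ge0$ and of class $C^1$ for $t>0$. For $t>0$ we have
$g(t)\in H^1(\Omega)$ and
\begin{equation}\label{eq:basic}
  \ddt\|g\|^2\,=\,-2\nu\|\nabla g\|^2\,,\qquad
  \ddt\int_\Omega g\phi\dd y\,=\,-ik\int_\Omega vg\phi\dd y
  -\nu\int_\Omega\nabla g\cdot\nabla\phi\dd y
\end{equation}
for every $\phi\in C^1_c(\Omega)$. These two identities are all that we use about
the equation.

When a nonempty open set $Q\subset\Omega$ is fixed, we write
$\av h=|Q|^{-1}\int_Qh\dd y$.

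\begin{definition}\label{def:cell}
Let $\ell>0$ and $K\ge1$. We call $Q$ an \emph{$(\ell,K)$-cell} if
\begin{itemize}
\item[a)] $\av{|h-\av h|^2}\le\ell^2\av{|\nabla h|^2}$ for all $h\in H^1(\Omega)$;
\item[b)] there are functions $\phi_1,\phi_2\in C^1_c(Q)$ such that
\[
  0\le\phi_j\le K\,,\qquad \ell|\nabla\phi_j|\le K\,,\qquad \av{\phi_j}=1\,,
  \qquad \av{v\phi_1}-\av{v\phi_2}\ge\tfrac12\osc_Qv\,.
\]
\end{itemize}
\end{definition}

The following computation is the core of the paper.

\begin{lemma}\label{lem:cell}
Let $Q$ be an $(\ell,K)$-cell, and let $g$ solve \eqref{eq:g}. Set
$\mu=\nu/\ell^2$, $\omega=k\osc_Qv$, and
\[
  I_Q\,=\,\theta\,|Q|\,\im(a_1\overline{a_2})\,,\qquad\text{where}\quad
  a_j\,=\,\av{g\phi_j}\,,\quad
  \theta\,=\,\frac{\mu\omega}{25K^4(\mu+\omega)^2}\,.
\]
Then $|I_Q|\le\frac1{100}\int_Q|g|^2\dd y$ and, for $t>0$,
\begin{equation}\label{eq:cell}
  \ddt I_Q\,\le\,\nu\int_Q|\nabla g|^2\dd y
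  -\frac{\min\{\mu,\omega^2/\mu\}}{400K^4}\int_Q|g|^2\dd y\,.
\end{equation}
\end{lemma}

\begin{proof}
Put $X=\av{|g|^2}^{1/2}$, $Y=\ell\av{|\nabla g|^2}^{1/2}$ and $\tilde g=g-\av g$.
Since $|a_j|\le KX$ and $\theta\le1/(100K^4)$, the bound on $I_Q$ is clear. By a)
we have $\av{|\tilde g|^2}^{1/2}\le\min\{X,Y\}$, hence
$|a_j-\av g|=|\av{\tilde g\phi_j}|\le KY$. It follows that
\begin{equation}\label{eq:close}
  |a_1\overline{a_2}-X^2|\,=\,\Bigl|(a_1-\av g)\,\overline{a_2}
  +\av g\,\overline{(a_2-\av g)}-\av{|\tilde g|^2}\Bigr|\,\le\,3K^2XY\,.
\end{equation}
Next let $v_j=\av{v\phi_j}$. As $\av{(v-v_j)\phi_j}=0$, the second identity in
\eqref{eq:basic} reads
\[
  \ddt a_j\,=\,-ikv_ja_j+r_j\,,\qquad
  r_j\,=\,-ik\av{(v-v_j)\phi_j\tilde g}-\nu\av{\nabla g\cdot\nabla\phi_j}\,.
\]
The number $v_j$ is a weighted mean of $v$ over $Q$, so $k|v-v_j|\le\omega$ in
$Q$. Therefore $|r_j|\le K(\omega+\mu)Y$. Using \eqref{eq:close} and
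$\omega/2\le k(v_1-v_2)\le\omega$, we obtain
\begin{align*}
  \ddt\im(a_1\overline{a_2})\,&=\,-k(v_1-v_2)\re(a_1\overline{a_2})
  +\im(r_1\overline{a_2}+a_1\overline{r_2})\\
  &\le\,-\frac\omega2X^2+5K^2(\mu+\omega)XY\,.
\end{align*}
The weight $\theta$ was chosen so that Young's inequality gives
$5K^2\theta(\mu+\omega)XY\le\frac14\theta\omega X^2+\mu Y^2$. Hence
\[
  \ddt I_Q\,\le\,|Q|\Bigl(\mu Y^2-\frac{\theta\omega}4X^2\Bigr)\,,\qquad
  \frac{\theta\omega}4\,=\,\frac\mu{100K^4}\Bigl(\frac\omega{\mu+\omega}\Bigr)^2
  \,\ge\,\frac{\min\{\mu,\omega^2/\mu\}}{400K^4}\,,
\]
which is \eqref{eq:cell}.
\end{proof}

To pass from one cell to the whole cross section, we need enough cells, in the
following sense. The parameters are $\ell>0$, $\sigma>0$ and $K\ge1$.

\begin{assumption}\label{hyp}
There is a finite family $\cQ$ of pairwise disjoint $(\ell,K)$-cells such that
$\osc_Qv\ge\sigma$ for each $Q\in\cQ$, and
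\begin{equation}\label{eq:cover}
  \|h\|^2\,\le\,K\Bigl(\sum_{Q\in\cQ}\int_Q|h|^2\dd y+\ell^2\|\nabla h\|^2\Bigr)
  \qquad\text{for all }h\in H^1(\Omega)\,.
\end{equation}
\end{assumption}

\begin{proposition}\label{prop:main}
Under Assumption~\ref{hyp}, every solution of \eqref{eq:g} satisfies
\begin{equation}\label{eq:main}
  \|g(t)\|\,\le\,2\exp\Bigl(-\frac{\Lambda t}{1600K^5}\Bigr)\|g_0\|\,,\qquad
  \text{where}\quad\Lambda\,=\,\min\Bigl\{\frac\nu{\ell^2}\,,\,
  \frac{k^2\sigma^2\ell^2}\nu\Bigr\}\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $\Phi=\|g\|^2+\sum_{Q\in\cQ}I_Q$. The cells are disjoint, so
$\frac12\|g\|^2\le\Phi\le2\|g\|^2$. We add the inequalities \eqref{eq:cell} to the
first identity in \eqref{eq:basic}, and then use $\nu\ge\Lambda\ell^2$ and
\eqref{eq:cover}. This gives
\[
  \ddt\Phi\,\le\,-\nu\|\nabla g\|^2-\frac\Lambda{400K^4}\sum_{Q\in\cQ}
  \int_Q|g|^2\dd y\,\le\,-\frac\Lambda{400K^5}\|g\|^2
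  \,\le\,-\frac\Lambda{800K^5}\Phi\,,
\]
and \eqref{eq:main} follows by integration.
\end{proof}

For long waves, a single cell is enough.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Take $\cQ=\{\Omega\}$ and $\sigma=\osc_\Omega v>0$, so that \eqref{eq:cover} is
trivial. Property a) holds for some $\ell>0$, by the Poincar\'e--Wirtinger
inequality in $\Omega$. Choose nonnegative functions
$\phi_1,\phi_2\in C^1_c(\Omega)$ of mean one, supported in the nonempty open sets
$\{v>\sup v-\sigma/4\}$ and $\{v<\inf v+\sigma/4\}$ respectively. Then b) holds
for some $K$, and Proposition~\ref{prop:main} applies. If $k\le\nu$, then
$\nu\ge k^2/\nu$, whence $\Lambda\ge\min\{\ell^{-2},\sigma^2\ell^2\}\,k^2/\nu$.
\end{proof}

\subsection{The case of finite type}\label{ssec21}

Under \eqref{eq:type}, all small cubes are cells, wherever they are located with
respect to the critical points.

\begin{lemma}\label{lem:cubes}
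If $v\in C^m(\overline\Omega)$ satisfies \eqref{eq:type}, there are constants
$\ell_0,c_0>0$ and $K\ge1$ such that every open cube $Q\subset\Omega$ of side
$\ell\le\ell_0$, with edges parallel to the axes, is an $(\ell,K)$-cell with
$\osc_Qv\ge c_0\ell^m$.
\end{lemma}

\begin{proof}
Property a) is Poincar\'e's inequality in a cube, whose best constant is
$\ell^2/\pi^2$. Write $Q=y_0+\ell U$, with $U=(-\frac12,\frac12)^d$ and
$\ell\le1$. Let $w(z)=v(y_0+\ell z)-v(y_0)$, and let $P$ be the Taylor polynomial
of $w$ of order $m$ at the origin. If $\kappa>0$ is the minimum over
$\overline\Omega$ of the sum in \eqref{eq:type}, then
\[
  N\,:=\,\sum_{1\le|\alpha|\le m}|\partial^\alpha P(0)|\,=\,
  \sum_{1\le|\alpha|\le m}\ell^{|\alpha|}|\partial^\alpha v(y_0)|
  \,\ge\,\kappa\ell^m\,.
\]
The derivatives of $v$ of order $m$ are uniformly continuous, so Taylor's formula
gives
\[
  \sup_U\bigl(|w-P|+|\nabla w-\nabla P|\bigr)\,\le\,\epsilon(\ell)\,\ell^m
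  \,\le\,\epsilon(\ell)N/\kappa\,,
\]
where $\epsilon(\ell)$ does not depend on $y_0$ and tends to zero with $\ell$. Now
$N$, $\osc_UP$ and $\sup_U|\nabla P|$ are three norms on the finite-dimensional
space of polynomials of degree at most $m$ that vanish at the origin. They are
therefore equivalent. For $\ell_0$ small enough and $\ell\le\ell_0$, we conclude
that
\[
  \osc_Uw\,\ge\,N/M\,,\qquad \sup_U|\nabla w|\,\le\,MN\,\le\,M^2\osc_Uw\,,
\]
with $M\ge1$ depending only on $d$ and $m$. The first inequality gives
$\osc_Qv\ge(\kappa/M)\ell^m$.

By the second one, $w$ varies by at most $\frac14\osc_Uw$ on any subcube of $U$ of
side $s=1/(4M^2\sqrt d)$. Choose two such subcubes $U_1,U_2$, whose closures
contain respectively a maximum point and a minimum point of $w$ on $\overline U$.
Then $\inf_{U_1}w-\sup_{U_2}w\ge\frac12\osc_Uw$. Fix once and for all a
nonnegative $\psi\in C^1_c((0,s)^d)$ with integral one, and let $\psi_j$ be its
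translate supported in $U_j$. The functions $\phi_j(y_0+\ell z)=\psi_j(z)$ satisfy
b) with $K=1+\sup\psi+\sup|\nabla\psi|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Since $v$ is not constant, Theorem~\ref{thm:2} covers the case $k\le\nu$. Let
$\nu\le k$, and set
\[
  \ell\,=\,\ell_0\,(\nu/k)^{\frac1{m+2}}\,\le\,\ell_0\,,\qquad
  \sigma\,=\,c_0\ell^m\,.
\]
Let $\cQ$ consist of the open cubes of the lattice $\ell\ZZ^d$ that are contained
in $\Omega$. By Lemma~\ref{lem:cubes}, they are $(\ell,K)$-cells with
$\osc_Qv\ge\sigma$. Almost every point of $\Omega$ outside these cubes lies at a
distance less than $\sqrt d\,\ell$ from $\partial\Omega$. For $\ell_0$ small,
Lemma~\ref{lem:strip} and Young's inequality thus give
\[
  \|h\|^2-\sum_{Q\in\cQ}\int_Q|h|^2\dd y\,\le\,
  C\ell\,\|h\|\bigl(\|h\|+\|\nabla h\|\bigr)\,\le\,
  \frac12\|h\|^2+C^2\ell^2\|\nabla h\|^2\,,
\]
with $C$ depending only on $\Omega$. After enlarging $K$ independently of $\nu$
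and $k$, we obtain \eqref{eq:cover}. Proposition~\ref{prop:main} now applies, with
\[
  \Lambda\,=\,\min\bigl\{\ell_0^{-2}\,,\,c_0^2\,\ell_0^{2m+2}\bigr\}\,
  \nu^{\frac m{m+2}}k^{\frac2{m+2}}\,.\qedhere
\]
\end{proof}

\subsection{Examples and variants}\label{ssec22}

The following cases require no further work.

\begin{example}
Condition \eqref{eq:type} holds with $m=2$ as soon as $v\in C^2(\overline\Omega)$
has a nonzero Hessian matrix at each critical point. This covers nonconstant
Morse--Bott functions. It also covers $v(y)=y_1^2+y_2^4$ near the origin of
$\RR^2$, which falls outside the hypotheses of \cite{ABM}.
\end{example}

\begin{example}
Let $v$ be real analytic near $\overline\Omega$ and not constant in $\Omega$. The
relatively open subsets of $\overline\Omega$ on which the sum in \eqref{eq:type}
is positive increase with $m$, and they cover $\overline\Omega$. By compactness,
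Theorem~\ref{thm:1} applies for some $m$.
\end{example}

\begin{remark}
The identities \eqref{eq:basic} also hold under the Dirichlet condition $g=0$ on
$\partial\Omega$. Both theorems and their proofs are thus valid in that case
without any change.
\end{remark}

\section{Conclusions}\label{sec3}

The estimate \eqref{eq:decay} rests on one computation, Lemma~\ref{lem:cell}, and
on the fact that a profile of finite type is close to a nonconstant polynomial on
each small cube. We end by comparing this with the two proofs in \cite{CZG}.

\smallskip
i) The resolvent proof has to control, uniformly in a spectral parameter
$\lambda$, neighborhoods of the level sets $\{v=\lambda\}$. This leads to a case
analysis for $d=1$. For $d\ge2$ it leads to Morse charts, a partition of unity, an
extension operator, and separate estimates near extrema and saddle points. A
Gearhart--Pr\"uss theorem is then needed to return to the evolution. In our
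argument there is no spectral parameter, because a common rotation of $a_1$ and
$a_2$ leaves $a_1\overline{a_2}$ unchanged. Level sets never appear, and critical
points are not distinguished from other points.

\smallskip
ii) The hypocoercive proof uses a functional at the $H^1$ level and a
semiclassical lower bound. It is carried out for Dirichlet or periodic conditions,
and loses a logarithm when $m=2$. Our functional $\Phi$ is equivalent to $\|g\|^2$
uniformly in $\nu$ and $k$, and its corrector only sees $g$ through compactly
supported test functions. This is why no logarithm and no boundary term arise.

\smallskip
The method does not give the best constant $c$, nor the spectral asymptotics of
\cite{ABM}. We also make no claim about profiles that are only known to satisfy
the abstract level set condition of \cite{CZG}, which serves there as an
intermediate step towards the three theorems reproved here.

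\appendix

\section{An estimate near the boundary}\label{sec:A}

For completeness we prove the classical inequality used in Section~\ref{ssec21}.
Let $\delta(y)=\dist(y,\partial\Omega)$.

\begin{lemma}\label{lem:strip}
There are constants $r_0,C>0$, depending only on $\Omega$, such that
\[
  \int_{\{\delta<r\}}|h|^2\dd y\,\le\,Cr\,\|h\|\bigl(\|h\|+\|\nabla h\|\bigr)
  \qquad\text{for all }h\in H^1(\Omega)\text{ and }0<r\le r_0\,.
\]
\end{lemma}

\begin{proof}
In a bounded domain with $C^2$ boundary, $\delta$ is of class $C^2$ near the
boundary \cite[Lemma~14.16]{GT}, and $|\nabla\delta|=1$ there. So for small $r_0$
there is a vector field $F\in C^1(\overline\Omega;\RR^d)$ equal to $\nabla\delta$
on $\{\delta<r_0\}$. The Lipschitz function $\eta=\min\{\delta,r\}$ vanishes on
$\partial\Omega$, and $\nabla\eta\cdot F$ is almost everywhere the indicator
function of $\{\delta<r\}$. Integrating by parts, we get
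\[
  \int_{\{\delta<r\}}|h|^2\dd y\,=\,-\int_\Omega\eta\,\dv\bigl(|h|^2F\bigr)\dd y
  \,\le\,r\Bigl(\|\dv F\|_{L^\infty}\|h\|^2
  +2\|F\|_{L^\infty}\|h\|\,\|\nabla h\|\Bigr)\,.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABN} D. Albritton, R. Beekie and M. Novack, \emph{Enhanced dissipation
and H\"ormander's hypoellipticity}, J. Funct. Anal. \textbf{283} (2022), 109522.

\bibitem{Ar} R. Aris, \emph{On the dispersion of a solute in a fluid flowing
through a tube}, Proc. Roy. Soc. London A \textbf{235} (1956), 67--77.

\bibitem{ABM} V. Arnaiz, J.-F. Bony and L. Michel, \emph{Semiclassical
Schr\"odinger operators with purely imaginary potential}, arXiv:2607.07301.

\bibitem{BCW} M. Beck, O. Chaudhary and C. E. Wayne, \emph{Rigorous justification
of Taylor dispersion via center manifolds and hypocoercivity}, Arch. Ration. Mech.
Anal. \textbf{235} (2020), 1105--1149.

\bibitem{BCZ} J. Bedrossian and M. Coti Zelati, \emph{Enhanced dissipation,
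hypoellipticity, and anomalous small noise inviscid limits in shear flows}, Arch.
Ration. Mech. Anal. \textbf{224} (2017), 1161--1204.

\bibitem{CZD} M. Coti Zelati and T. D. Drivas, \emph{A stochastic approach to
enhanced diffusion}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{22} (2021),
811--834.

\bibitem{CZG} M. Coti Zelati and Th. Gallay, \emph{Enhanced dissipation and Taylor
dispersion in higher-dimensional parallel shear flows}, J. London Math. Soc. (2)
\textbf{108} (2023), 1358--1392; arXiv:2108.11192.

\bibitem{DMS} J. Dolbeault, C. Mouhot and C. Schmeiser, \emph{Hypocoercivity for
linear kinetic equations conserving mass}, Trans. Amer. Math. Soc. \textbf{367}
(2015), 3807--3828.

\bibitem{DSS} X. Dou, D. Salort and D. Smets, \emph{On partial diffusion and
mixing without hypoellipticity}, arXiv:2511.05280.

\bibitem{Fe} C. Fefferman, \emph{The uncertainty principle}, Bull. Amer. Math.
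Soc. (N.S.) \textbf{9} (1983), 129--206.

\bibitem{GLM} V. Gardner, K. L. Liss and J. C. Mattingly, \emph{A pathwise
approach to the enhanced dissipation of passive scalars advected by shear flows},
arXiv:2410.05657.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential
equations of second order}, second edition, Springer, 1983.

\bibitem{He} S. He, \emph{Localized enhanced dissipation: a hypocoercivity
approach}, arXiv:2603.14657.

\bibitem{Her} F. H\'erau, \emph{Hypocoercivity and exponential time decay for the
linear inhomogeneous relaxation Boltzmann equation}, Asymptot. Anal. \textbf{46}
(2006), 349--359.

\bibitem{Ta} G. I. Taylor, \emph{Dispersion of soluble matter in solvent flowing
slowly through a tube}, Proc. Roy. Soc. London A \textbf{219} (1953), 186--203.

\bibitem{Vil} D. Villringer, \emph{Enhanced dissipation via the Malliavin
calculus}, arXiv:2405.12787.

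\bibitem{Wei} D. Wei, \emph{Diffusion and mixing in fluid flow via the resolvent
estimate}, Sci. China Math. \textbf{64} (2021), 507--518.

\end{thebibliography}

\end{document}
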